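\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\M}{{\cal M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf Optimal teleportation by relay}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give short proofs of Wolansky's theorems on the Wasserstein distance
$W_p(\mu+\eps\nu,\mu)$, where $p>1$, $\mu$ is a probability measure and $\nu$ is a
signed measure of total mass zero on the support of $\mu$. They rest on one
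elementary observation: a small mass can be handed along a chain of pieces of $\mu$,
each piece moving into the place of the next.

If $\mu$ is strongly $d$-connected, the distance is $O(\eps^q)$ with
$q=\min(1,1/p+1/d)$, up to a logarithm when $1/p+1/d=1$. The three regimes turn out
to be those of the series $\sum i^{-p(1-1/d)}$. The estimates for curves of measures
follow.

If the support is disconnected, $\eps^{-1}W_p^p$ converges to a transport cost on the
graph of its components. Our proof of this ``optimal teleportation'' theorem is
independent of the connected case. It asks only that points of the same component be
joined by a Lipschitz curve.
\end{abstract}

\section{Introduction}

\subsection{Notation}
\begin{itemize}
\item $\Omega\subset\R^k$ is compact, and $1<p<\infty$.
\item $\M_+$, $\M_1$ and $\M_0$ denote the finite non-negative Borel measures on
$\Omega$, the probability measures, and the signed measures of total mass zero. The
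mass of $\mu\in\M_+$ is $|\mu|$.
\item $\nu=\nu_+-\nu_-$ is the Jordan decomposition of $\nu\in\M_0$, and
$\|\nu\|_{TV}=|\nu_+|+|\nu_-|$. Note that $\mu+\nu\ge0$ implies $\nu_-\le\mu$ for
$\mu\in\M_+$.
\item For $\alpha,\alpha'\in\M_+$ of equal mass, $\Pi(\alpha,\alpha')$ is the set of
plans, that is, non-negative measures on $\Omega\times\Omega$ with marginals
$\alpha,\alpha'$.
\end{itemize}

\subsection{Background}
The Wasserstein distance is given by
$$W_p^p(\alpha,\alpha')=\inf_{\pi\in\Pi(\alpha,\alpha')}\int|x-y|^p\,d\pi .$$
On the measures of a given mass it is a metric, and it induces the weak topology
([V1], Theorem 6.9). Since plans can be added and multiplied by constants $w_l\geq0$,
\be\label{sub}
W_p^p\Big(\sum_l w_l\alpha_l,\sum_l w_l\alpha_l'\Big)\le
\sum_l w_lW_p^p(\alpha_l,\alpha_l') ,
\ee
with equality for a single term. In particular
\be\label{mon}
W_p(\lambda+\alpha,\lambda+\alpha')\le W_p(\alpha,\alpha')
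\qquad\text{for }\lambda\in\M_+ .
\ee

The gain in (\ref{mon}) can be large. Wolansky studied
$W_p(\mu+\eps\nu_+,\mu+\eps\nu_-)$ at the scale $\eps$ in [W1], and at the scales
between $\eps$ and $\eps^{1/p}$ in [W2]. We reprove the three theorems of [W2],
keeping their numbering. Besides the facts just listed, Theorem~\ref{T1} needs nothing
from transport theory, and Theorem~\ref{T3} needs only linear programming duality on a
finite set.

The common tool is the relay inequality of Lemma~\ref{relay}, an immediate case of
(\ref{sub}). We do not claim the device itself as new. The plans of [W2] also displace
the background mass, and chains of transports with a prescribed sum of intermediate
measures are studied by duality in [G]. Our point is that two choices of chain give
all the upper bounds of [W2].

\subsection{Measures of connected support}
The proof of Theorem~\ref{T1} in [W2] reduces to point masses by Kantorovich duality.
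It then treats a model on an interval through the quantile formula for $W_p$ and the
derivative of the quantile function, and lifts the resulting shift to a tube of curves.
We keep the reduction to point masses and the idea of shifting along a tube. We cut the
tube into slices of equal mass and pass $\eps$ from each slice to the next. It remains
only to sum the $p$-th powers of the widths.

\subsection{Application: curves of measures}
Theorem~\ref{T2} needs a bound for $W_p(\mu+\nu,\mu)$, where $\nu_-$ may use up all of
$\mu$ in some region. In [W2] (Lemma 3.2 and Proposition 3.3) this is handled by a
partition into cells and a rearrangement of $\nu_-$ within each cell. We replace that
construction by a doubling argument of a few lines. It is taken from Goldman and
Trevisan ([GT], proof of Lemma 3.4), who attribute it to Goldman, Huesmann and Otto.

\subsection{Disconnected support}
In [W2] the upper bound of Theorem~\ref{T3} is obtained by building a flux on the graph
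of components, realizing it with balls of prescribed mass, and correcting inside each
component by Theorem~\ref{T1}. A later route is offered by the directional
differentiability of the transport cost, proved in [SM] for finite spaces and in
[HKSM] in general. It expresses the limit as a maximum over Kantorovich potentials,
which one must then identify. It relies on dual attainment and on Arzel\`a--Ascoli
compactness of the potentials, and it does not give the rates of Theorem~\ref{T1}.

Our upper bound uses neither potentials nor Theorem~\ref{T1}. We fix a finite chain of
points, relay through small balls around them, and let $\eps\to0$. The short argument
for the lower bound is that of [W2].

\section{Description of the main results}

\begin{defi}[{[W2], Definition 2.2}]\label{strong}
Let $d\ge1$. A measure $\mu\in\M_+$ is \emph{strongly $d$-connected} if there are
$K,L>0$, an integer $N\ge2$ and a probability space $(D,\beta)$ such that any two
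points of $\supp\mu$ are the ends of a sequence of at most $N$ points in which
consecutive points are joined by a tube. A \emph{tube} from $y$ to $y'$ is a measurable
map $\Phi:[0,1]\times D\to\supp\mu$ such that
\begin{description}
\item{i)} for each $b\in D$, the curve $\Phi(\cdot,b)$ is $L$-Lipschitz and runs from
$y$ to $y'$;
\item{ii)} $\Phi_\#\big(Ks^{d-1}(1-s)^{d-1}\,ds\,d\beta\big)\le\mu$.
\end{description}
\end{defi}
The injectivity of $\Phi$ required in [W2] will not be needed. There $\beta$ is not
normalized, but it is tacitly non-zero and it is finite by (ii), so its mass can be
absorbed in $K$.

\subsection{Connected support}
Put $q=\min(1,1/p+1/d)$, $\omega(0)=0$ and, for $t>0$,
$$\omega(t)=\begin{cases} t^q & \text{if } 1/p+1/d\ne1,\\
t\ln^{1/p}(2+1/t) & \text{if } 1/p+1/d=1.\end{cases}$$
This function is increasing. (In the second case, differentiate $\omega^p$ and use
$\ln x\ge1-1/x$.) Below, $C$ denotes constants depending only on $p,d,K,L,N$.

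\begin{theorem}\label{T1}
Let $\mu$ be strongly $d$-connected and let $\nu\in\M_0$ be supported in $\supp\mu$.
Then
\be\label{two}
W_p(\mu+\nu_+,\mu+\nu_-)\le C\,\omega(\|\nu\|_{TV}) .
\ee
If $\mu+\nu\ge0$, then also
\be\label{one}
W_p(\mu+\nu,\mu)\le C\,\omega(\|\nu\|_{TV}) .
\ee
\end{theorem}

\begin{remark}
These are Theorem 1 and Proposition 3.3 of [W2], with two points of normalization made
explicit.

a) The estimates in terms of $\eps$ follow by applying (\ref{two}) to $\eps\nu$. In
[W2] they are displayed with the first power of $\|\nu\|_{TV}$ on the right and are
proved for $|\nu_\pm|=1$. Some normalization is necessary, since
$\sup_\eps\eps^{-q}W_p(\mu+\eps\nu_+,\mu+\eps\nu_-)$ is homogeneous of degree $q$ in
$\nu$. The estimate (\ref{two}) is the form stated there for all $\nu$.

b) In the critical case [W2] has $\ln(1+1/t)$ in place of $\ln(2+1/t)$. The two are
comparable for bounded $t$. For large $t$ the former gives a modulus of order
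$t^{1-1/p}$. If $p\ge2$, that version follows from the trivial bound
$W_p\le NL\,t^{1/p}$. If $p<2$ it cannot hold for large $t$, because
$W_p^p(\mu+t\delta_x,\mu+t\delta_y)\ge(t-|\mu|)|x-y|^p$.
\end{remark}

\subsection{Curves of probability measures}
\begin{theorem}\label{T2}
Let $\mu_{(t)}\in\M_1$, for $t$ in an interval $I$, be strongly $d$-connected with
$K,L,N$ independent of $t$. Let $1<r\le\infty$ and $g\in L^r(I)$, and suppose that for
$\tau<t$
$$\supp\mu_{(t)}\subset\supp\mu_{(\tau)},\qquad
\|\mu_{(t)}-\mu_{(\tau)}\|_{TV}\le\int_\tau^tg .$$
\begin{description}
\item{i)} We have
$W_p(\mu_{(t)},\mu_{(\tau)})\le C\,\omega\big(\|g\|_r|t-\tau|^{1-1/r}\big)$. Thus the
curve is $q(1-1/r)$-H\"older if $1/p+1/d\ne1$, and log-Lipschitz if $1/p+1/d=1$ and
$r=\infty$.
\item{ii)} If $1/p+1/d>1$, there is a Borel vector field
$v\in L^r(I,L^p(\mu_{(t)}))$ with
$\partial_t\mu+\nabla_x\cdot(v\mu)=0$ in the sense of distributions.
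\end{description}
\end{theorem}

The teleportation theorem is stated and proved in Section~\ref{tele}. That section uses
only Lemmas~\ref{relay} and~\ref{convex} from Section~\ref{conn}.

\section{Proofs for a connected support}\label{conn}

\subsection{Two lemmas}
Here $\mu\in\M_+$ and $\eps>0$ are arbitrary.

\begin{lemma}[Relay]\label{relay}
Let $X_0,\dots,X_{n+1}$ be random points of $\Omega$ with laws
$\sigma_0,\dots,\sigma_{n+1}$. If $\eps(\sigma_1+\dots+\sigma_n)\le\mu$, then
$$W_p^p(\mu+\eps\sigma_0,\mu+\eps\sigma_{n+1})\le
\eps\sum_{i=1}^{n+1}\E|X_i-X_{i-1}|^p .$$
\end{lemma}
\begin{proof}
Leave the measure $\mu-\eps(\sigma_1+\dots+\sigma_n)$ in place. For $i=1,\dots,n+1$,
move $\eps\sigma_{i-1}$ onto $\eps\sigma_i$ using $\eps$ times the law of
$(X_{i-1},X_i)$.
\end{proof}

The second lemma is the usual convexity of the transport cost. It takes the place of
Lemma 3.1 of [W2].

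\begin{lemma}\label{convex}
If $\alpha,\alpha'\in\M_1$ and $\pi\in\Pi(\alpha,\alpha')$, then
$$W_p^p(\mu+\eps\alpha,\mu+\eps\alpha')\le
\int W_p^p(\mu+\eps\delta_x,\mu+\eps\delta_y)\,d\pi(x,y) .$$
\end{lemma}
\begin{proof}
For finitely supported $\pi$ this is (\ref{sub}). Such $\pi$ are weakly dense, and both
sides are weakly continuous in $\pi$ because $W_p$ is weakly continuous.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

\begin{proposition}\label{points}
If $\mu$ is strongly $d$-connected, $x,x'\in\supp\mu$ and $\eps>0$, then
$W_p(\mu+\eps\delta_x,\mu+\eps\delta_{x'})\le C\omega(\eps)$.
\end{proposition}
\begin{proof}
Let $\Phi$ be a tube from $y$ to $y'$. Take $B$ with law $\beta$ and, independently,
$U$ uniform on $[0,1]$. Put $\Gamma(u)=\Phi(u^{1/d}/2,B)$, and let $\sigma$ be the law
of the midpoint $\Gamma(1)$. It suffices to show
\be\label{half}
W_p^p(\mu+\eps\delta_y,\mu+\eps\sigma)\le C\omega(\eps)^p .
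\ee
Indeed, reversing the tube gives the same bound for $y'$, and the triangle inequality
then adds up fewer than $2N$ half-tubes.

With $s=u^{1/d}/2\le1/2$ we have $Ks^{d-1}(1-s)^{d-1}ds\ge\kappa\,du$, where
$\kappa=2^{1-2d}K/d$. So by Definition~\ref{strong}(ii), the law of $\Gamma(U)$ is at
most $\mu/\kappa$.

If $\eps>\kappa$, the left side of (\ref{half}) is at most $\eps L^p$ by (\ref{mon}),
which is enough since $pq\ge1$. Otherwise let
$n=\lfloor\kappa/\eps\rfloor\ge\kappa/(2\eps)$ and
$$X_0=\Gamma(0)=y,\qquad X_i=\Gamma\Big(\frac{i-U}{n}\Big)\quad(1\le i\le n),
\qquad X_{n+1}=\Gamma(1).$$
The laws of $X_1,\dots,X_n$ add up to $n$ times the law of $\Gamma(U)$, hence to at
most $\mu/\eps$. So Lemma~\ref{relay} applies.

The parameters of $X_{i-1}$ and $X_i$ lie in $[a,b]$, where $b=i/n$ and
$a=\max(0,b-2/n)$. Since $(a/b)^{1/d}\ge a/b$,
$$|X_i-X_{i-1}|\le\tfrac L2\,(b^{1/d}-a^{1/d})\le\tfrac L2\,(b-a)\,b^{1/d-1}
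\le L\,n^{-1/d}\,i^{1/d-1}.$$
Therefore, with $\theta=p(1-1/d)$,
$$W_p^p(\mu+\eps\delta_y,\mu+\eps\sigma)\le
L^p\eps\,n^{-p/d}\sum_{i=1}^{n+1}i^{-\theta}\le C
\begin{cases}
\eps^{1+p/d} & \text{if }\theta>1,\\
\eps^p\ln(2+1/\eps) & \text{if }\theta=1,\\
\eps^p & \text{if }\theta<1,
\end{cases}$$
the sum being $O(1)$, $O(\ln(n+1))$ and $O(n^{1-\theta})$ respectively. As $\theta-1$
has the sign of $1-1/p-1/d$, this is (\ref{half}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We may assume $\eps:=|\nu_\pm|>0$. Apply Lemma~\ref{convex} to any plan between
$\nu_+/\eps$ and $\nu_-/\eps$. Proposition~\ref{points} then gives (\ref{two}).

For (\ref{one}) we use the doubling argument of [GT]. With $\mu'=\mu+\nu$,
\begin{align*}
2^{1/p}W_p(\mu,\mu')=W_p(2\mu,2\mu')
&\le W_p(2\mu,\mu+\mu')+W_p(\mu+\mu',2\mu')\\
&\le W_p(\mu+\nu_-,\mu+\nu_+)+W_p(\mu,\mu') .
\end{align*}
In the last step we used (\ref{mon}), with $\lambda=\mu-\nu_-\geq0$ in the first term
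and $\lambda=\mu'$ in the second. Since $2^{1/p}>1$, (\ref{one}) follows from
(\ref{two}).
\end{proof}

The following remark is not used in the proofs.

\begin{remark}
Remark 2.2 of [W2] conjectures that the tubes can be dispensed with, if $\supp\mu$ is
arc-connected and $\mu(B_r(x))\ge Kr^d$ for $x\in\supp\mu$ and small $r$. For
Theorem~\ref{T1} this fails whenever $d>1$. The probability measure
$$\mu=c\sum_{n\ge0}2^{-nd}\sum_{j=0}^{2^n}\delta_{j2^{-n}}$$
has support $[0,1]$ and satisfies the bound on balls. Each open dyadic interval $(a,b)$
of length $2^{-n}$ has mass at most $A2^{-nd}$, where $A=c\sum_{l\ge1}2^{l(1-d)}$. Let
$\eps=2A2^{-nd}$. A plan from $\mu+\eps\delta_0$ to $\mu+\eps\delta_1$ must carry mass
at least $\eps/2$ from $[0,a]$ to $[b,1]$, for each of these $2^n$ intervals. A jump
over $l$ of them costs at least $l2^{-np}$ per unit mass. Hence
$$W_p^p(\mu+\eps\delta_0,\mu+\eps\delta_1)\ge 2^{n(1-p)}\eps/2=c'\eps^{1+(p-1)/d}$$
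with $c'>0$ independent of $n$, while $1+(p-1)/d<pq$.
\end{remark}

\subsection{Proof of Theorem~\ref{T2}}
Apply (\ref{one}) to $\mu=\mu_{(\tau)}$ and $\nu=\mu_{(t)}-\mu_{(\tau)}$. This gives
$$W_p(\mu_{(t)},\mu_{(\tau)})\le C\,\omega\Big(\int_\tau^tg\Big),$$
and (i) follows from H\"older's inequality. In case (ii) we have $\omega(t)=t$, and we
conclude as in [W2] by Theorem 8.3.1 of [AGS]. That theorem states that a curve with
$W_p(\mu_{(t)},\mu_{(\tau)})\le\int_\tau^th$, $h$ locally integrable, solves the
continuity equation for a Borel field $v$ with
$\|v(\cdot,t)\|_{L^p(\mu_{(t)})}\le h(t)$ for almost every $t$. Take $h=Cg$. \qed

\section{Disconnected support and optimal teleportation}\label{tele}

\begin{assumption}\label{ass}
The support of $\mu\in\M_+$ is a union of disjoint non-empty compact sets
$A_1,\dots,A_m$, and any two points of the same $A_i$ are joined by a Lipschitz curve
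in $A_i$. The measure $\nu\in\M_0$ is supported in $\supp\mu$.
\end{assumption}
This is weaker than Assumption 4.1 of [W2], where the restriction of $\mu$ to each
$A_i$ is strongly $d$-connected. In that case a curve is obtained by concatenating the
curves $\Phi(\cdot,b)$ of the tubes.

\begin{defi}[{[W2], Definition 4.1}]
Give the edge $(i,j)$ of the complete graph on $\{1,\dots,m\}$ the length
$\dist(A_i,A_j)^p$, and let $\ell(i,j)$ be the length of a shortest path from $i$ to
$j$. Put $\bar\nu_i=\nu(A_i)$ and
\be\label{norm}
\|\nu\|_\mu=\min_\lambda\sum_{i,j}\lambda_{ij}\,\ell(i,j),
\ee
where $\lambda$ ranges over the non-negative matrices with row sums $\max(\bar\nu_i,0)$
and column sums $\max(-\bar\nu_j,0)$.
\end{defi}
This quantity depends on $\mu$ only through its support.

\begin{theorem}\label{T3}
Under Assumption~\ref{ass},
\be\label{limtwo}
\lim_{\eps\searrow0}\eps^{-1/p}W_p(\mu+\eps\nu_+,\mu+\eps\nu_-)=\|\nu\|_\mu^{1/p}.
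\ee
If $\mu+\eps\nu\ge0$ for small $\eps>0$, so that the distance below is defined, then
also
\be\label{limone}
\lim_{\eps\searrow0}\eps^{-1/p}W_p(\mu+\eps\nu,\mu)=\|\nu\|_\mu^{1/p}.
\ee
\end{theorem}

\subsection{Proof of Theorem~\ref{T3}}
Again we begin with point masses.

\begin{proposition}\label{jump}
If $x\in A_i$ and $y\in A_j$, then
$$\limsup_{\eps\searrow0}\eps^{-1}W_p^p(\mu+\eps\delta_x,\mu+\eps\delta_y)
\le\ell(i,j).$$
\end{proposition}
\begin{proof}
Fix $r>0$ and any chain $x=x_0,x_1,\dots,x_{n+1}=y$ in $\supp\mu$. Let $X_0=x$ and
$X_{n+1}=y$. For $1\le l\le n$, let $X_l$ be distributed according to the normalized
restriction of $\mu$ to $B_r(x_l)$. These balls have positive mass, so
Lemma~\ref{relay} applies for all small $\eps$. It bounds the upper limit by
$\sum_l(|x_l-x_{l-1}|+2r)^p$. Letting $r\to0$, we get the bound
$\sum_l|x_l-x_{l-1}|^p$.

Now choose the chain. Follow a shortest path from $i$ to $j$ in the graph, crossing
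each edge in one step between a closest pair of points. These steps cost $\ell(i,j)$
in total. In each component visited, we must still get from the point of arrival (or
$x$) to the point of departure (or $y$). Join them by a $\Lambda$-Lipschitz curve on
$[0,1]$ and follow it in $M$ equal time steps. This costs at most $M(\Lambda/M)^p$,
which tends to $0$ as $M\to\infty$ because $p>1$.
\end{proof}

\noindent{\it Upper bound.} The case $\nu=0$ is trivial, so by rescaling $\eps$ we may
assume $|\nu_\pm|=1$. Take an optimal matrix in (\ref{norm}) and add
$\min(\nu_+(A_i),\nu_-(A_i))$ to its $i$-th diagonal entry, for each $i$. The new
matrix $\lambda$ has the same cost, row sums $\nu_+(A_i)$ and column sums
$\nu_-(A_j)$. Hence
$$\pi=\sum_{\lambda_{ij}>0}\lambda_{ij}\,
\frac{\nu_+|_{A_i}}{\nu_+(A_i)}\otimes\frac{\nu_-|_{A_j}}{\nu_-(A_j)}$$
lies in $\Pi(\nu_+,\nu_-)$ and gives mass $\lambda_{ij}$ to $A_i\times A_j$. By
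(\ref{mon}), the functions $\eps^{-1}W_p^p(\mu+\eps\delta_x,\mu+\eps\delta_y)$ are
bounded by $|x-y|^p$. So Lemma~\ref{convex}, Fatou's lemma and Proposition~\ref{jump}
yield
\be\label{upper}
\limsup_{\eps\searrow0}\eps^{-1}W_p^p(\mu+\eps\nu_+,\mu+\eps\nu_-)
\le\sum_{i,j}\lambda_{ij}\,\ell(i,j)=\|\nu\|_\mu .
\ee
In the setting of (\ref{limone}) we have $\eps\nu_-\le\mu/2$ for small $\eps$. Removing
the common part $\mu/2-\eps\nu_-$ by (\ref{mon}),
$$W_p(\mu+\eps\nu,\mu)\le W_p(\mu/2+\eps\nu_+,\mu/2+\eps\nu_-),$$
and (\ref{upper}) applies to $\mu/2$, which has the same support as $\mu$.

\medskip
\noindent{\it Lower bound} (as in [W2]). By Kantorovich--Rubinstein duality on the
finite metric space $(\{1,\dots,m\},\ell)$ ([V], Theorem 1.14), there are numbers $z_i$
with $z_i-z_j\le\ell(i,j)$ and $\sum_iz_i\bar\nu_i=\|\nu\|_\mu$. Let $f=z_i$ on $A_i$.
Then $f(x)-f(y)\le|x-y|^p$ on $\supp\mu\times\supp\mu$. In both (\ref{limtwo}) and
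(\ref{limone}) the two measures are carried by $\supp\mu$ and differ by $\eps\nu$. So
every plan $\pi$ between them satisfies
$$\int|x-y|^p\,d\pi\ge\int\big(f(x)-f(y)\big)\,d\pi=\eps\int f\,d\nu
=\eps\|\nu\|_\mu .$$
This completes the proof. \qed

\bigskip
\begin{center}References\end{center}
\begin{description}
\item{[AGS]} Ambrosio, L., Gigli, N. and Savar\'e, G.: {\it Gradient Flows in Metric
Spaces and in the Space of Probability Measures}, Birkh\"auser, 2005.
\item{[G]} Gover, S.: {\it Duality theorems and vector measures in optimal
transportation theory}, arXiv:2501.13557.
\item{[GT]} Goldman, M. and Trevisan, D.: {\it Convergence of asymptotic costs for
random Euclidean matching problems}, arXiv:2009.04128.
\item{[HKSM]} Hundrieser, S., Klatt, M., Staudt, T. and Munk, A.: {\it A unifying
approach to distributional limits for empirical optimal transport}, arXiv:2202.12790.
\item{[SM]} Sommerfeld, M. and Munk, A.: {\it Inference for empirical Wasserstein
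distances on finite spaces}, J. R. Stat. Soc. Ser. B 80 (2018), 219--238.
\item{[V]} Villani, C.: {\it Topics in Optimal Transportation}, Graduate Studies in
Mathematics 58, AMS, 2003.
\item{[V1]} Villani, C.: {\it Optimal Transport: Old and New}, Springer, 2009.
\item{[W1]} Wolansky, G.: {\it Limit theorems for optimal mass transportation}, Calc.
Var. Partial Differential Equations 42 (2011), 487--516.
\item{[W2]} Wolansky, G.: {\it From optimal transportation to optimal teleportation},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1669--1685; arXiv:1402.3990.
Statement numbers refer to the arXiv text.
\end{description}

\end{document}
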